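\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pten}{\widehat{\otimes}_{\pi}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\INA}{\operatorname{INA}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal representations in tensor products of Lebesgue spaces]{Optimal representations in projective tensor products of Lebesgue spaces: a characterization of Hilbert space}
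\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B28, 46B04, 46C15, 46E30, 47B10}
\keywords{projective tensor product; optimal tensor representation; nuclear operator; Schmidt decomposition; cosine transform}

\begin{abstract}
Let $1<p,q<\infty$, let $L_p(\mu)$ and $L_q(\nu)$ be infinite-dimensional, and let $X$ and $Y$ be nonzero real or complex Banach spaces. We prove that every element of $L_p(\mu;X)\pten L_q(\nu;Y)$ attains its projective norm if and only if both factors are Hilbert spaces. In particular, all nuclear operators on $\ell_p$ attain their nuclear norm only when $p=2$. The failure is typical: for $(p,q)\neq(2,2)$, the norm-attaining tensors are meagre in $L_p[0,1]\pten L_q[0,1]$, and a generic tensor has only nonatomic optimal representing measures. With a finite-dimensional factor the answer is arithmetic: every element of $\ell_2^2\pten\ell_q$ attains its norm exactly when $q/(q-1)$ is an even integer. Finally, for three or more factors there are tensors without optimal representations even over Hilbert space.
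\end{abstract}

\maketitle

\section{Introduction}

Banach spaces in this paper are over $\K=\mathbb R$ or $\mathbb C$, and $p'$ is the exponent conjugate to $p$. The norm of an element $u$ of the projective tensor product $X\pten Y$ is
\[
\|u\|=\inf\Big\{\sum_{i=1}^\infty\|x_i\|\|y_i\| : u=\sum_{i=1}^\infty x_i\otimes y_i\Big\}.
\]
A series realizing this infimum is an \emph{optimal representation} of $u$. When there is one, $u$ is said to \emph{attain its norm}, and we write $u\in\NA_\pi(X\pten Y)$. The model is the Schmidt decomposition, which gives an optimal representation for every element of the projective tensor product of two Hilbert spaces.

It has been a basic problem since \cite{DJRR} to decide for which other pairs every tensor attains its norm. This is so when both spaces are finite-dimensional or one is $\ell_1$ \cite{DJRR}, and under various assumptions of polyhedral type \cite{DGJR,GGR,HKMRZ}. Counterexamples with a factor $L_1$ or $c_0$ appear in \cite{DJRR,ADGJR,GG}.

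Reflexive spaces are harder, because for them an optimal representation usually exists in a continuous sense. Following \cite{ADGJR}, let $\INA_\pi(X\pten Y)$ consist of the Bochner integrals $u=\int x\otimes y\,d\mu(x,y)$, where $\mu$ is a positive Borel measure on $B_X\times B_Y$ of total mass $\|u\|$. We call such a $\mu$ an \emph{optimal measure} for $u$. If $X$ and $Y$ are separable reflexive spaces with the approximation property, then
\begin{equation}\label{eq:INA}
\INA_\pi(X\pten Y)=X\pten Y;
\end{equation}
see \cite[Corollary~4.7]{HKMRZ}, or combine \cite[Proposition~3.2]{ADGJR} with the topology-independence theorem of \cite{Jung}. For these spaces the problem is thus whether optimal measures can be made discrete.

Two recent papers show that this may be impossible. Jung \cite{Jung} renormed an arbitrary infinite-dimensional space so that $\NA_\pi\neq\INA_\pi$ in its tensor square. Han, Kim, Mart\'in and Rueda Zoca \cite[Example~2.7]{HKMRZ} found a diagonal tensor in $\ell_p\pten\ell_q$ that does not attain its norm, provided that $1/p+1/q<1$. When $1/p+1/q\geq1$, the diagonal of $\ell_p\pten\ell_q$ is an isometric copy of $\ell_1$ and all of its elements attain their norm. This range contains the space $\ell_{p'}\pten\ell_p$ of nuclear operators on $\ell_p$. To our knowledge, none of its cases with $1<p,q<\infty$ had been decided, apart from $p=q=2$.

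Our main result settles the problem for all $1<p,q<\infty$, including the vector-valued case.

\begin{introthm}\label{thm:A}
Let $1<p,q<\infty$, let $L_p(\mu)$ and $L_q(\nu)$ be infinite-dimensional, and let $X$ and $Y$ be nonzero Banach spaces. Every element of
\[
L_p(\mu;X)\pten L_q(\nu;Y)
\]
attains its norm if and only if $p=q=2$ and both $X$ and $Y$ are isometric to Hilbert spaces.
\end{introthm}

\begin{introcor}\label{cor:B}
If $1<p,q<\infty$ and $(p,q)\neq(2,2)$, then
\[
\NA_\pi(\ell_p\pten\ell_q)\subsetneq\INA_\pi(\ell_p\pten\ell_q)=\ell_p\pten\ell_q .
\]
For $1<p<\infty$, all nuclear operators on $\ell_p$ attain their nuclear norm if and only if $p=2$.
\end{introcor}

The proof splits according to the arithmetic of the exponents. If $r=q'$ is not an even integer, the Euclidean plane does not embed isometrically in $\ell_r$ (see \cite{DJP}). We construct instead a contraction $\ell_2^2\to\ell_r$ that is isometric on a Cantor set of directions. A measure on this set gives a tensor, and the tensor determines the measure. As in Jung's construction \cite{Jung}, this produces a simplex of measures on which norm attainment means countable support, but here no renorming is involved. If $r$ is even, no operator of finite rank can serve this purpose. We then use a compact operator with a circle symmetry, all of whose norming vectors have infinite support. For $p=q=2$, a third argument derives the parallelogram law in $X$ and $Y$ from norm attainment.

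The distinction between even and other exponents is intrinsic, as one sees by making one factor finite-dimensional.

\begin{introthm}\label{thm:C}
For $1<q<\infty$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $q'$ is an even integer.
\item $\NA_\pi(F\pten\ell_q)=F\pten\ell_q$ for every finite-dimensional space $F$.
\item $\NA_\pi(\ell_2^2\pten\ell_q)=\ell_2^2\pten\ell_q$.
\end{enumerate}
\end{introthm}

We next ask how large the set of exceptions is. Norm-attaining tensors are dense in $L_p[0,1]\pten L_q[0,1]$ \cite[Theorem~4.8]{DJRR}. In the sense of category, however, they are negligible.

\begin{introthm}\label{thm:D}
Let $1<p,q<\infty$ and $(p,q)\neq(2,2)$. There is a dense $G_\delta$ subset of $L_p[0,1]\pten L_q[0,1]$ consisting of nonzero tensors all of whose optimal measures are nonatomic. In particular, $\NA_\pi(L_p[0,1]\pten L_q[0,1])$ is meagre.
\end{introthm}

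Lastly, the Hilbertian exception occurs only for two factors. Norm attainment in $N$-fold products is defined as above. In the symmetric projective tensor product one uses series $\sum_i\lambda_i x_i\otimes\dots\otimes x_i$ with $\lambda_i\in\K$; see \cite{DGJR}.

\begin{introthm}\label{thm:E}
Let $N\geq3$ and $1<p_1,\dots,p_N<\infty$. Then $\ell_{p_1}\pten\cdots\pten\ell_{p_N}$ contains a tensor that does not attain its norm. So does the $N$-fold symmetric projective tensor product of $\ell_2$.
\end{introthm}

Section~\ref{sec:prelim} collects some reductions. Sections~\ref{sec:cantor} and~\ref{sec:orbits} contain the constructions for non-even and even exponents, and the former also proves Theorem~\ref{thm:C}. Theorem~\ref{thm:A} is completed in Section~\ref{sec:sums}. Theorems~\ref{thm:D} and~\ref{thm:E} are proved in Section~\ref{sec:further}.

\section{Norming operators and transfer of examples}\label{sec:prelim}

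We write $\langle\cdot,\cdot\rangle$ for the bilinear duality and $(\cdot|\cdot)$ for inner products, which are linear in the first variable. If $x$ is a unit vector of a smooth space, $Jx$ denotes its unique norming functional. On the unit sphere of $\ell_r$, $1<r<\infty$, the map $J$ is norm continuous and $(Jz)_i=|z_i|^{r-2}\overline{z_i}$, understood as $0$ when $z_i=0$.

The dual of $X\pten Y$ is $\mathcal L(X,Y^*)$. If $\|T\|\leq1$ and $\langle T,u\rangle=\|u\|$, then every optimal representation $u=\sum_i x_i\otimes y_i$ satisfies
\begin{equation}\label{eq:contact}
\langle Tx_i,y_i\rangle=\|x_i\|\|y_i\|\qquad\text{for all } i.
\end{equation}
Likewise, $\langle Tx,y\rangle=1$ almost everywhere for every optimal measure. Both statements are equality cases of the triangle inequality; see \cite[Theorem~3.1]{DJRR} and \cite[Section~2]{ADGJR}.

Call the pair $(X,Y)$ \emph{defective} if there are a Borel probability measure $\alpha$ on a compact metric space $K$ and continuous maps $x\colon K\to B_X$ and $y\colon K\to B_Y$ such that $\int_K x(t)\otimes y(t)\,d\alpha(t)$ has norm one and does not attain its norm. Part (a) of the next lemma is \cite[Lemma~3.1]{GGR}.

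\begin{lemma}\label{lem:transfer}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}[label=(\alph*)]
\item If all elements of $X\pten Y$ attain their norm, the same holds in $X_1\pten Y_1$ for all $1$-complemented subspaces $X_1\subseteq X$ and $Y_1\subseteq Y$.
\item If $X$ and $Y$ are uniformly convex and have quotients $X_1$ and $Y_1$ that form a defective pair, then $(X,Y)$ is defective.
\item If a pair of complex spaces is defective, so is the pair of underlying real spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a real-linear contraction between two tensor products sends elementary tensors to elementary tensors and preserves the norm of $u$. Then it sends an optimal representation of $u$ to an optimal representation of the image of $u$. Applied to the tensor product of two norm-one projections, this gives (a).

For (b), uniform convexity implies that each point of $X_1$ or $Y_1$ has a unique preimage of the same norm, which depends continuously on the point. Lift the maps $x(t)$ and $y(t)$ in this way. The lifted integral has norm at most one, and the tensor product of the quotient maps sends it to the original integral. Hence it has norm one and does not attain its norm.

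For (c), form the same integral in the real tensor product and apply the canonical contraction onto the complex tensor product.
\end{proof}

We also need a classical embedding; see, for instance, \cite{LV}.

\begin{lemma}\label{lem:even}
If $r$ is a positive even integer, then $\ell_2^2$ embeds isometrically in $\ell_r^m$ for some $m$.
\end{lemma}

\begin{proof}
The function $v\mapsto\|v\|^r$ is a positive multiple of the average of the functions $v\mapsto|(v|a)|^r$ over all unit vectors $a$. These form a compact subset of a finite-dimensional space of polynomials in the real coordinates of $v$. By Carath\'eodory's theorem, the average is a finite convex combination of them.
\end{proof}

\section{Cantor sets of Euclidean directions}\label{sec:cantor}

This section treats the case in which one of the conjugate exponents is not an even integer. We start from the uniform measure, which embeds the Euclidean plane in $L_r$, and replace it step by step with point masses. At each step the part of the measure that is still continuous corrects the error near a prescribed finite set.

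\subsection{The cosine transform}

Let $\PP$ be the set of one-dimensional subspaces $[v]$ of $\ell_2^2$, always represented by unit vectors. We identify $\PP$ in the usual way with the sphere $S^d$, where $d=1$ in the real case and $d=2$ in the complex case. Then $|(v|a)|^2=(1+t)/2$, where $t$ is the cosine of the spherical distance from $[v]$ to $[a]$. Let $\sigma$ be the uniform probability measure on $\PP$.

Fix $1<r<\infty$, not an even integer. For a finite signed measure $\tau$ on $\PP$, define the continuous function
\[
U\tau([v])=\int_{\PP}|(v|a)|^r\,d\tau([a]).
\]
For a function $w$ we write $Uw$ instead of $U(w\sigma)$. By the Funk--Hecke formula, $U$ multiplies spherical harmonics of degree $j$ by
\[
\kappa_j=\frac{c_{r,d}}{\Gamma(\frac r2+d+j)\,\Gamma(\frac r2+1-j)},\qquad c_{r,d}>0.
\]
The integrals involved are $\frac1\pi\int_0^\pi\cos^r(\theta/2)\cos j\theta\,d\theta$ for $d=1$ and $\frac12\int_{-1}^1(\frac{1+t}2)^{r/2}P_j(t)\,dt$ for $d=2$, where $P_j$ is the Legendre polynomial; see \cite[3.631 and 7.127]{GR}. As $r/2$ is not an integer, no $\kappa_j$ vanishes, and the reflection formula gives $|\kappa_j|\asymp j^{-r-d}$. Smooth functions are those whose harmonic components decay faster than every power of $j$. We obtain two standard facts:
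\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $U$ is injective on finite signed measures;
\item\label{U2} $U$ is an automorphism of the Fr\'echet space $C^\infty(\PP)$ of smooth real functions.
\end{enumerate}

\subsection{Replacing a density by point masses}

\begin{lemma}\label{lem:step}
Let $w$ be a strictly positive continuous function on $\PP$, let $F\subset\PP$ be finite, and let $\varepsilon>0$. There are a positive measure $\tau$ with finite $\varepsilon$-dense support and a strictly positive continuous function $\widetilde w$ such that $\int\widetilde w\,d\sigma\leq\frac34\int w\,d\sigma$ and
\[
U\tau+U\widetilde w\leq Uw\quad\text{on }\PP,
\]
with equality on a neighbourhood of $F$.
\end{lemma}

\begin{proof}
For $S\subseteq\PP$, let $S^\perp$ be the set of lines orthogonal to some line of $S$. Choose a continuous function $\chi\colon\PP\to[0,\frac12]$ that vanishes near the finite set $F^\perp$, is positive on a finite $\varepsilon/2$-dense set, and satisfies $\int\chi w\,d\sigma>\frac14\int w\,d\sigma$. Put $S=\supp\chi$. The compact set $S^\perp$ misses $F$. Hence there is a smooth function $\eta\colon\PP\to[0,1]$ that equals $1$ near $F$ and whose support misses $S^\perp$.

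Take finitely supported positive measures $\tau_m$ on $S$ converging weak-star to $\chi w\sigma$. Their supports are eventually $\varepsilon$-dense. The functions
\[
e_m=U(\chi w)-U\tau_m
\]
tend to zero uniformly. The kernel $|(v|a)|^r$ is smooth on a neighbourhood of $\supp\eta\times S$, so $\eta e_m\to0$ in $C^\infty(\PP)$. Set
\[
h_m=\eta e_m-(1-\eta)\|e_m\|_\infty .
\]
Then $h_m\leq e_m$, with equality near $F$, and $h_m\to0$ in $C^\infty(\PP)$. By \ref{U2}, $h_m=U\rho_m$ for smooth functions $\rho_m$ tending to zero uniformly.

Put $w_m=(1-\chi)w+\rho_m$. For large $m$ this function is strictly positive and has integral less than $\frac34\int w\,d\sigma$. Since
\[
U\tau_m+Uw_m=Uw-e_m+h_m,
\]
we may take $\tau=\tau_m$ and $\widetilde w=w_m$.
\end{proof}

\begin{proposition}\label{prop:cantor}
Let $1<r<\infty$ be arbitrary, and let $P\subseteq\PP$ be a nonempty perfect set. There are a Cantor set $K\subseteq P$ and a linear contraction $B\colon\ell_2^2\to\ell_r$ such that $\|Bv\|=1$ whenever $[v]\in K$. If $r$ is not an even integer, we can take
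\begin{equation}\label{eq:B}
Bv=\big(c_i^{1/r}(v|a_i)\big)_{i\geq1},
\end{equation}
where $c_i>0$ and $\{[a_i]:i\geq1\}$ is dense in $\PP$.
\end{proposition}

\begin{proof}
For even $r$, use Lemma~\ref{lem:even}. Otherwise let $w_0=1/\kappa_0$, so that $Uw_0=1$, and let $K_0$ be a closed ball centred in $P$. Suppose that $w_{n-1}$ has been defined, and that $K_{n-1}$ is a union of $2^{n-1}$ disjoint closed balls centred in $P$. Select two points of $P$ in the interior of each of these balls, and call the resulting set $F_n$. Lemma~\ref{lem:step} gives a positive measure $\tau_n$ with finite $2^{-n}$-dense support and a continuous function $w_n>0$ such that
\[
\int w_n\,d\sigma\leq\tfrac34\int w_{n-1}\,d\sigma,\qquad U\tau_n+Uw_n\leq Uw_{n-1},
\]
with equality in the second relation near $F_n$. Let $K_n\subseteq K_{n-1}$ be a union of disjoint closed balls of radius at most $2^{-n}$, centred at the points of $F_n$, on which this equality holds.

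The set $K=\bigcap_nK_n$ is a Cantor subset of $P$. Summing the inequalities gives
\[
U(\tau_1+\dots+\tau_n)+Uw_n\leq1,
\]
with equality on $K$. Integration against $\sigma$ shows that $\tau=\sum_n\tau_n$ has mass at most $1/\kappa_0$. Also, $0\leq Uw_n\leq\int w_n\,d\sigma\to0$. Thus $U\tau\leq1$, with equality on $K$. Write $\tau=\sum_ic_i\delta_{[a_i]}$ and define $B$ by \eqref{eq:B}. Then $\|Bv\|^r=U\tau([v])$ for every unit vector $v$.
\end{proof}

\subsection{A simplex of tensors and proof of Theorem \ref{thm:C}}

Since $P$ is arbitrary in Proposition~\ref{prop:cantor}, one Cantor set can be made to serve two exponents.

\begin{proposition}\label{prop:noneven}
Let $1<p,q<\infty$, where $q'$ is not an even integer, and let $X$ be $\ell_p$ or $\ell_2^2$. There are a Cantor set $K$ and continuous maps $x\colon K\to S_X$ and $y\colon K\to S_{\ell_q}$ with the following property. For every Borel probability measure $\alpha$ on $K$, the tensor
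\[
u_\alpha=\int_Kx(v)\otimes y(v)\,d\alpha(v)
\]
has norm one, and it attains its norm if and only if $\alpha$ is concentrated on a countable set. In particular, $(X,\ell_q)$ is defective.
\end{proposition}

\begin{proof}
Let $P_0$ be the arc of unit vectors $(\cos\theta,\sin\theta)$, $0\leq\theta\leq\pi/2$, regarded as a subset of $\PP$. We first find a nonempty perfect set $P\subseteq P_0$, a contraction $A\colon X\to\ell_2^2$, and a continuous map $x\colon P\to S_X$ with $Ax(v)=v$.

For $X=\ell_2^2$ this is trivial. For $X=\ell_p$, Proposition~\ref{prop:cantor} provides a Cantor set $P\subseteq P_0$ and a contraction $C\colon\ell_2^2\to\ell_{p'}$ with $\|Cv\|=1$ on $P$. Define the contraction $A$ by $(Ax|v)=\langle x,\overline{Cv}\rangle$, and put $x(v)=J(\overline{Cv})$ for $v\in P$. Then $(Ax(v)|v)=1$, which forces $Ax(v)=v$.

Now apply Proposition~\ref{prop:cantor} to $P$ and $r=q'$, obtaining $K\subseteq P$ and $B$ as in \eqref{eq:B}. Put $y(v)=J(Bv)$ for $v\in K$. The contraction $BA$ takes the value $1$ at $u_\alpha$, so $\|u_\alpha\|=1$. If $\alpha$ is concentrated on a countable set, the integral defining $u_\alpha$ is an optimal representation.

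Conversely, suppose that $u_\alpha=\sum_j\lambda_jx_j\otimes y_j$, where the vectors have norm one, $\lambda_j>0$ and $\sum_j\lambda_j=1$. By \eqref{eq:contact}, $\langle BAx_j,y_j\rangle=1$. Hence $v_j=Ax_j$ and $Bv_j$ are unit vectors, and $y_j=J(Bv_j)$. Consider the bounded bilinear form that multiplies the $i$th coordinate of $BAx$ by the $i$th coordinate of $y$. Evaluating it on both representations of $u_\alpha$ gives
\[
c_i\int_K|(v|a_i)|^r\,d\alpha(v)=c_i\sum_j\lambda_j|(v_j|a_i)|^r .
\]
Thus the continuous functions $U\alpha$ and $U(\sum_j\lambda_j\delta_{[v_j]})$ agree on a dense set. By \ref{U1}, $\alpha=\sum_j\lambda_j\delta_{[v_j]}$.

The last assertion follows because $K$ carries a nonatomic probability measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{prop:noneven}.

Suppose that $q'=2k$. Let $u\in F\pten\ell_q$ have norm one, and let $T\colon F\to\ell_{2k}$ be a contraction with $\langle T,u\rangle=1$. By \eqref{eq:INA}, $u$ has an optimal measure. This measure is carried by the pairs $(x,J(Tx))$ with $\|x\|=\|Tx\|=1$. So $u$ lies in the closed convex hull of the compact set
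\[
L=\{x\otimes J(Tx):\|x\|=\|Tx\|=1\}.
\]
Here $J$ is the restriction of the map $z\mapsto(z_i^{k-1}\overline{z_i}^{\,k})_i$ from $\ell_{2k}$ to $\ell_q$, which is a continuous polynomial over $\mathbb R$. As $F$ is finite-dimensional, $L$ spans a finite-dimensional space. The convex hull of $L$ is therefore closed, and $u$ has a finite optimal representation.
\end{proof}

\section{Circle orbits and even exponents}\label{sec:orbits}

The last proof shows that, for even $q'$, an example must be normed by an operator of infinite rank. We obtain one by averaging an elementary tensor over an action of the circle group $\T$. Such averages were used by Holevo, Shirokov and Werner \cite{HSW} to produce separable quantum states with no countable decomposition into product states. The final step of the next lemma is the Bessel inequality argument of \cite[Example~2.7]{HKMRZ}. There the moduli of the coordinates are fixed by H\"older's inequality. Our norming vectors are not explicit, so we fix the moduli by an extremal choice.

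\subsection{Selecting an orbit}

\begin{lemma}\label{lem:orbit}
Let $I$ be a countable set and $1<p<\infty$. Let $M\subseteq\{x\in\mathbb C^I:\sup_j|x_j|\leq1\}$ be nonempty and compact in the product topology, and assume that each element of $M$ has infinite support. Then there is $a\in M$ for which the equations
\begin{equation}\label{eq:cov}
\sum_i\lambda_i\,x^i_j\,|x^i_m|^{p-2}\overline{x^i_m}=\delta_{jm}|a_j|^p\qquad(j,m\in I)
\end{equation}
have no solution with at most countably many $x^i\in M$ and weights $\lambda_i>0$ of sum one.
\end{lemma}

\begin{proof}
Fix summable weights $\theta_j>0$, and let $a$ maximize the continuous function $\Phi(x)=\sum_j\theta_j|x_j|^{2p}$ on $M$. Suppose that \eqref{eq:cov} holds. The equations with $j=m$ give
\[
\sum_j\theta_j\sum_i\lambda_i\big(|x^i_j|^p-|a_j|^p\big)^2=\sum_i\lambda_i\Phi(x^i)-\Phi(a)\leq0 .
\]
Hence $|x^i_j|=|a_j|$ for all $i$ and $j$. Now \eqref{eq:cov} says that the vectors $(\sqrt{\lambda_i}\,x^i_j/a_j)_i$, for $j\in\supp a$, form an infinite orthonormal system in $\ell_2$. All of them have a first coordinate of modulus $\sqrt{\lambda_1}$, contrary to Bessel's inequality.
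\end{proof}

\subsection{An operator with no finitely supported norming vector}

\begin{proposition}\label{prop:evenpair}
If $p'$ and $q'$ are even integers, not both equal to $2$, then $(\ell_p,\ell_q)$ is defective.
\end{proposition}

\begin{proof}
By symmetry we may assume that $q'=2k$ with $k\geq2$. We work over $\mathbb C$ until the last paragraph. Let $E=\ell_2^2\oplus_p\ell_p$, that is, the smooth reflexive space of sequences $(x_j)_{j\geq0}$ with
\[
\|x\|^p=(|x_0|^2+|x_1|^2)^{p/2}+\sum_{j\geq2}|x_j|^p .
\]
For $n\geq1$ put $S_nx(z)=\sum_{j=0}^nx_jz^j$. Let $Tx$ be the family of numbers
\[
\Big(\frac{2^{-n}}{kn+1}\Big)^{1/(2k)}S_nx(\omega),\qquad n\geq1,\quad\omega^{kn+1}=1 .
\]
Since $|S_nx|\leq(n+1)\|x\|$ on $\T$, this defines a compact operator $T\colon E\to\ell_{2k}$. The trigonometric polynomial $|S_nx|^{2k}$ has degree at most $kn$, so its mean over the $(kn+1)$th roots of unity is its mean over $\T$. Writing $dz$ for normalized Haar measure, we get
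\begin{equation}\label{eq:Tnorm}
\|Tx\|^{2k}=\sum_{n\geq1}2^{-n}\int_\T|S_nx|^{2k}\,dz .
\end{equation}
The set $M=\{x\in B_E:\|Tx\|=\|T\|\}$ is a nonempty weakly compact subset of $S_E$. By \eqref{eq:Tnorm}, it is invariant under the isometries $R_\zeta x=(\zeta^jx_j)_j$, $\zeta\in\T$.

We claim that every $x\in M$ has infinite support. We have $\|Te_j\|\leq1$ for all $j$, whereas
\[
\Big\|T\Big(\frac{e_0+e_1}{\sqrt2}\Big)\Big\|^{2k}=2^{-k}\binom{2k}{k}>1 .
\]
So $x$ has at least two nonzero coordinates. Suppose that its support is finite, with least element $l$ and greatest element $m>l$. Put $f(z)=\sum_jx_jz^j$ and $n=km-(k-1)l$. Then $n>m\geq1$, and the coefficient of $z^n$ in $f^k\overline f^{\,k-1}$ is $c=x_m^k\overline{x_l}^{\,k-1}\neq0$. From \eqref{eq:Tnorm},
\[
\|T(x+te_n)\|^{2k}=\|T\|^{2k}+2k\,2^{1-n}\operatorname{Re}(\overline tc)+O(|t|^2)\qquad(t\to0).
\]
On the other hand, $\|x+te_n\|=(1+|t|^p)^{1/p}=1+o(|t|)$. Taking $t$ to be a small positive multiple of $c$ contradicts the definition of $\|T\|$. This proves the claim.

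Put $T_1=T/\|T\|$, and $y(x)=J(T_1x)\in S_{\ell_q}$ for $x\in M$. The functional $T_1^*y(x)$ has norm at most one and equals $1$ at $x$, so it is $Jx$. Therefore the bilinear forms $\beta_{jm}(x,y)=x_j\langle T_1e_m,y\rangle$ satisfy
\begin{equation}\label{eq:beta}
\beta_{jm}(x,y(x))=x_j|x_m|^{p-2}\overline{x_m}\qquad(x\in M,\ j,m\geq2).
\end{equation}
Apply Lemma~\ref{lem:orbit} to the restrictions of the elements of $M$ to $I=\{2,3,\dots\}$, and let $a\in M$ restrict to the point it selects. The tensor
\[
u=\int_\T R_\zeta a\otimes y(R_\zeta a)\,d\zeta\in E\pten\ell_q
\]
has $\langle T_1,u\rangle=1=\|u\|$, and $\beta_{jm}(u)=\delta_{jm}|a_j|^p$ by \eqref{eq:beta}. By \eqref{eq:contact}, an optimal representation of $u$ can be written as $\sum_i\lambda_ix^i\otimes y(x^i)$, with $x^i\in M$ and positive weights of sum one. Applying the forms $\beta_{jm}$ would then give a solution of \eqref{eq:cov}. Hence $(E,\ell_q)$ is defective.

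By Lemma~\ref{lem:even}, $E^*=\ell_2^2\oplus_{p'}\ell_{p'}$ embeds isometrically in $\ell_{p'}$, so $E$ is a quotient of $\ell_p$. Lemma~\ref{lem:transfer}(b) gives the complex case. By Lemma~\ref{lem:transfer}(c), the pair of real spaces $(\ell_p(\ell_2^2),\ell_q(\ell_2^2))$ is then defective. Since $p'$ and $q'$ are even, Lemma~\ref{lem:even} shows that these are quotients of the real spaces $\ell_p$ and $\ell_q$. A second use of Lemma~\ref{lem:transfer}(b) gives the real case.
\end{proof}

\section{Hilbertian sums and the parallelogram law}\label{sec:sums}

It remains to consider $p=q=2$. The set on which a contraction between Hilbert spaces preserves the norm is a linear subspace. We show that norm attainment in $\ell_2(X)\pten\ell_2$ forces the same behaviour for contractions on $X$.

\begin{proposition}\label{prop:hilbert}
If every element of $\ell_2(X)\pten\ell_2$ attains its norm, then $X$ is a Hilbert space.
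\end{proposition}

\begin{proof}
Assume that $X\neq\{0\}$. For a contraction $T\colon X\to\ell_2^2$, put
\[
M_T=\{x\in X:\|Tx\|=\|x\|\}.
\]
This set is closed and stable under scalar multiples. We claim that it is a linear subspace. Let $a,b\in M_T$, $m=a+b$ and $d=a-b$, so that $m\pm d\in M_T$. We must show that $m\in M_T$.

Let $Z=\K\oplus_2\ell_2(X)$ and $H=\K\oplus_2\ell_2(\ell_2^2)$. We identify $H$ with its dual through the coordinatewise bilinear pairing. By Lemma~\ref{lem:transfer}(a), all elements of $Z\pten H$ attain their norm. Define the contraction $S\colon Z\to H$ by $S(t,(x_n))=(t,(Tx_n))$. Let $(\varepsilon_n)$ be independent symmetric signs, and put
\[
z=\big(1,(2^{-n}(m+\varepsilon_nd))_{n\geq1}\big),\qquad u=\mathbb E\big[z\otimes\overline{Sz}\,\big].
\]
Since $\|Sz\|=\|z\|$, we have $\|u\|\leq\mathbb E\|z\|^2=\langle S,u\rangle$, and so $\langle S,u\rangle=\|u\|$.

Take an optimal representation $u=\sum_iz^i\otimes h^i$, scaled so that $\|z^i\|=\|h^i\|$. By \eqref{eq:contact}, $h^i=\overline{Sz^i}$ and $\|Sz^i\|=\|z^i\|$. If we write $z^i=(t^i,(2^{-n}x^i_n)_n)$, then every $x^i_n$ belongs to $M_T$. Put $g^i_n=Tx^i_n-t^iTm$. This is the image of $Sz^i$ under the linear map $G_n(t,(h_l))=2^nh_n-tTm$, and $G_nSz=\varepsilon_nTd$. Comparing the two expressions for $u$ yields
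\[
\sum_i|t^i|^2=1,\qquad\sum_i\overline{t^i}\,x^i_n=m,\qquad\sum_i(g^i_n|g^i_l)=\delta_{nl}\|Td\|^2 .
\]
By the third identity, the elements $(g^i_n)_i$ of $\ell_2(\ell_2^2)$ form a bounded orthogonal sequence. Hence $\|g^i_n\|\to0$ as $n\to\infty$ for each $i$. It follows that the bounded sequence of vectors $(\|g^i_n\|)_i$ is weakly null in $\ell_2$. Consequently,
\[
\|m\|\leq\sum_i|t^i|\|x^i_n\|=\sum_i|t^i|\|Tx^i_n\|\leq\|Tm\|+\sum_i|t^i|\|g^i_n\|\longrightarrow\|Tm\| .
\]
This proves the claim.

Now let $x_1,x_2\in X$ be arbitrary. By Lemma~\ref{lem:transfer}(a), the tensor $x_1\otimes e_1+x_2\otimes e_2\in X\pten\ell_2^2$ has an optimal representation $\sum_ia_i\otimes h_i$, from which we omit zero terms. Let $T\colon X\to\ell_2^2$ be a contraction norming this tensor. By \eqref{eq:contact}, each $a_i$ lies in $M_T$. Both $x_1$ and $x_2$ lie in the closed span of the $a_i$, so the claim shows that $T$ is isometric on the span of $x_1$ and $x_2$. These two vectors therefore satisfy the parallelogram law.
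\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $p=q=2$ and $X$, $Y$ are Hilbert spaces, then both factors are Hilbert spaces, and the Schmidt decomposition provides optimal representations.

Conversely, suppose that every tensor attains its norm. Averaging over a sequence of disjoint sets of finite positive measure shows that $L_p(\mu;X)$ contains $1$-complemented isometric copies of $\ell_p(X)$ and $\ell_p$. The analogous statement holds for the second factor. By Lemma~\ref{lem:transfer}(a), every element of $\ell_p\pten\ell_q$ attains its norm. Proposition~\ref{prop:noneven}, used for both orders of the factors, shows that $p'$ and $q'$ are even integers. Proposition~\ref{prop:evenpair} then gives $p=q=2$. Finally, all elements of $\ell_2(X)\pten\ell_2$ and of $\ell_2\pten\ell_2(Y)$ attain their norm, so $X$ and $Y$ are Hilbert spaces by Proposition~\ref{prop:hilbert}.
\end{proof}

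\begin{proof}[Proof of Corollary \ref{cor:B}]
The first assertion combines Theorem~\ref{thm:A} with \eqref{eq:INA}. The second follows because $\ell_p$ has the approximation property, so that its space of nuclear operators is $\ell_{p'}\pten\ell_p$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:transfer}(a), non-attaining tensors exist whenever the factors contain $1$-complemented isometric copies of $\ell_p$ and $\ell_q$, with $1<p,q<\infty$ and $(p,q)\neq(2,2)$. This covers the Schatten classes, for example. All these results concern the given norms. We do not know whether a reflexive space $X$ with $\NA_\pi(X^*\pten X)=X^*\pten X$ must be isomorphic to a Hilbert space.
\end{remark}

\section{Generic tensors and tensors of higher order}\label{sec:further}

\subsection{Diffuse tensors}

Fix $1<p,q<\infty$ with $(p,q)\neq(2,2)$, and write $L_p=L_p[0,1]$ and $Z=L_p\pten L_q$. Call $v$ a \emph{summand} of $u$ if $\|u\|=\|v\|+\|u-v\|$. This relation is transitive. Call a nonzero tensor \emph{diffuse} if none of its nonzero summands is an elementary tensor. An atom of an optimal measure would give such a summand. Thus a diffuse tensor has only nonatomic optimal measures, and does not attain its norm.

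\begin{lemma}\label{lem:Gdelta}
The diffuse tensors form a $G_\delta$ subset of $Z$.
\end{lemma}

\begin{proof}
It suffices to show that, for each $\delta>0$, the tensors having an elementary summand of norm at least $\delta$ form a closed set. Let $u_n\to u$, and let $v_n=x_n\otimes y_n$ be such a summand of $u_n$, with $\|x_n\|=\|y_n\|$. Passing to a subsequence, we may assume that $x_n\to x$ and $y_n\to y$ weakly, and that $\|v_n\|\to\lambda\geq\delta$.

The space $Z$ is the dual of $L_{p'}\widehat\otimes_\varepsilon L_{q'}$ \cite[Theorem~5.33]{Ryan}, and $v_n\to v=x\otimes y$ in the weak-star topology. Hence $\|v\|\leq\lambda$ and $\|u-v\|\leq\|u\|-\lambda$. By the triangle inequality, both are equalities.
\end{proof}

\begin{lemma}\label{lem:near-one}
There are diffuse tensors of norm one arbitrarily close to $\one\otimes\one$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:A}, some $u_0\in Z$ does not attain its norm. Inductively, choose an elementary summand $v_n$ of $u_n$ whose norm is at least half the supremum of the norms of such summands, and set $u_{n+1}=u_n-v_n$. Then $\sum_n\|v_n\|\leq\|u_0\|$, so $u_n$ converges to some $u$, and
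\[
\|u_n\|=\|u\|+\sum_{j\geq n}\|v_j\|\qquad(n\geq0).
\]
We have $u\neq0$, since $u_0$ has no optimal representation. An elementary summand of $u$ is a summand of every $u_n$, so its norm is at most $2\|v_n\|$ for every $n$. Thus $u$ is diffuse.

By \eqref{eq:INA}, $u$ has an optimal measure $\mu$. Let $(x_0,y_0)$ be a point of its support; both vectors have norm one. If $W$ is a ball around this point, then $\int_Wx\otimes y\,d\mu$ is a summand of $u$ of norm $\mu(W)$. After normalizing, we obtain diffuse tensors of norm one arbitrarily close to $x_0\otimes y_0$.

Approximate $x_0$ and $y_0$ by unit vectors $x_1$ and $y_1$ that are nonzero almost everywhere. With $\phi(t)=\int_0^t|x_1|^p$, the map $f\mapsto x_1\cdot(f\circ\phi)$ is a surjective isometry of $L_p$ that sends $\one$ to $x_1$. There is a similar isometry of $L_q$ for $y_1$. The tensor product of their inverses is an isometry of $Z$ that preserves diffuseness and sends $x_1\otimes y_1$ to $\one\otimes\one$.
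\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma~\ref{lem:Gdelta} and homogeneity, it remains to approximate tensors of norm one by diffuse tensors.

\smallskip
\emph{Case 1: $1/p+1/q\geq1$.} Cutting $[0,1]$ into $n$ equal intervals identifies $L_p$ with $\ell_p^n(L_p)$ and $L_q$ with $\ell_q^n(L_q)$. The corresponding step functions span an isometric copy of $\ell_p^n\pten\ell_q^n$ in $Z$, and the union of these copies is dense. So let $u=\sum_k\xi^k\otimes\eta^k\in\ell_p^n\pten\ell_q^n$ have norm one, the finite representation being optimal. The formula
\[
V(f\otimes g)=\sum_k(\xi^k_if)_{i\leq n}\otimes(\eta^k_jg)_{j\leq n}
\]
defines a contraction $V\colon Z\to Z$ with $V(\one\otimes\one)=u$. In view of Lemma~\ref{lem:near-one}, it is enough to prove that $Vw$ is diffuse whenever $w$ is.

Choose a matrix $T\colon\ell_q^n\to\ell_{p'}^n$ of norm one with $\sum_k\langle\xi^k,T\eta^k\rangle=1$, and let it act pointwise on $n$-tuples of functions. As $q\leq p'$, Minkowski's integral inequality gives
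\[
\|Ty\|_{\ell_{p'}^n(L_q)}\leq\|Ty\|_{L_q(\ell_{p'}^n)}\leq\|y\|\qquad(y\in\ell_q^n(L_q)),
\]
as in the usual proof that such operator norms are multiplicative \cite{Beckner}. By H\"older's inequality,
\[
\sum_i\|x_i\|\,\|(Ty)_i\|\leq\|x\|\|y\|\qquad(x\in\ell_p^n(L_p)).
\]
Hence $\Theta(x\otimes y)=\sum_ix_i\otimes(Ty)_i$ defines a contraction on $Z$, and $\Theta V$ is the identity. If $x\otimes y$ is a summand of $Vw$, then
\begin{align*}
\|w\|&\leq\sum_i\|x_i\otimes(Ty)_i\|+\|\Theta(Vw-x\otimes y)\|\\
&\leq\|x\|\|y\|+\|Vw-x\otimes y\|=\|Vw\|\leq\|w\| .
\end{align*}
So the tensors $x_i\otimes(Ty)_i$ are summands of $w$, and their norms add up to $\|x\|\|y\|$. If $w$ is diffuse, it follows that $x\otimes y=0$.

\smallskip
\emph{Case 2: $1/p+1/q=1/\rho<1$.} For $0<c<1$, let
\[
Z_1=L_p[0,c]\pten L_q[0,c],\qquad Z_2=L_p[c,1]\pten L_q[c,1],
\]
and let $P_1$ and $P_2$ be the natural projections of $Z$ onto these subspaces. As $c$ may be taken close to $1$, it suffices to approximate a unit vector $u\in Z_1$. By Lemma~\ref{lem:near-one} and rescaling, $Z_2$ contains a tensor $w$ of norm one that is diffuse in $Z_2$. We show that $z=su+tw$ is diffuse whenever $s,t>0$ and $s^\rho+t^\rho=1$.

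First, $\|z\|\leq1$. By convexity, it is enough to check this when $u=x\otimes y$ and $w=\tilde x\otimes\tilde y$ with unit vectors. In that case $z$ is the average of the two norm-one tensors
\[
(s^{\rho/p}x\pm t^{\rho/p}\tilde x)\otimes(s^{\rho/q}y\pm t^{\rho/q}\tilde y).
\]
Next, every $v\in Z$ satisfies
\begin{equation}\label{eq:holder}
s^{\rho-1}\|P_1v\|+t^{\rho-1}\|P_2v\|\leq\big(\|P_1v\|^\rho+\|P_2v\|^\rho\big)^{1/\rho}\leq\|v\| .
\end{equation}
Both steps follow from H\"older's inequality, the second after reduction to elementary tensors.

Let $v$ be an elementary summand of $z$. Adding \eqref{eq:holder} for $v$ and for $z-v$, and using the triangle inequality, we obtain
\[
1=s^\rho+t^\rho\leq\|v\|+\|z-v\|=\|z\|\leq1 .
\]
Thus all the inequalities used are equalities. It follows that $P_2v$ is an elementary summand of $tw$, and equality in \eqref{eq:holder} gives $\|P_2v\|=t\|v\|$. Since $w$ is diffuse, $v=0$.
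\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}

We return to the method of Section~\ref{sec:orbits}, with a multilinear form in place of the operator $T$.

\begin{proof}[Proof of Theorem \ref{thm:E}]
If some $p_i$ differs from $2$, take a non-attaining tensor in the product of two of the factors, as in Corollary~\ref{cor:B}, and tensor it with unit vectors of the others. Applying norming functionals in the added factors shows that the result does not attain its norm. So we may assume that all factors are Hilbert spaces. By the argument of Lemma~\ref{lem:transfer}(c), it suffices to construct the examples as integrals over the complex space $H=\ell_2(\mathbb Z)$.

Let $b_j=\min\{1,2^{1-|j|}\}$, and consider the symmetric $N$-linear form
\[
\Lambda(x^1,\dots,x^N)=\sum_{j_1+\dots+j_N=0}\ \prod_{l=1}^Nb_{j_l}x^l_{j_l}.
\]
Since $(b_j)$ is summable, $\Lambda$ is weakly continuous on $B_H^N$. The set $\mathcal M$ of tuples in $B_H^N$ at which $\Lambda$ equals $\|\Lambda\|$ is therefore nonempty and weakly compact. It is invariant under applying $R_\zeta x=(\zeta^jx_j)_j$ to all entries at once. On $\mathcal M$, equality in the Cauchy--Schwarz inequality gives
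\begin{equation}\label{eq:euler}
\Lambda(e_m,x^2,\dots,x^N)=\|\Lambda\|\,\overline{x^1_m}\qquad(m\in\mathbb Z),
\end{equation}
and similarly in the other variables.

We claim that $x^1$ has infinite support for every tuple in $\mathcal M$. Replacing all coordinates by their moduli, we may assume that they are nonnegative. Then \eqref{eq:euler} and its analogues show that the supports $A_l$ of the $x^l$ satisfy $-A_l=\sum_{k\neq l}A_k$. If $A_1$ is finite, then all the $A_l$ are finite, and their diameters satisfy $d_l=\sum_{k\neq l}d_k$. As $N\geq3$, every $d_l$ is zero, whence $\|\Lambda\|\leq1$. But for $x=(e_{-1}+e_0+e_1)/\sqrt3$ we have
\[
\Lambda(x,x,x,e_0,\dots,e_0)=7\cdot3^{-3/2}>1 .
\]
This proves the claim.

Apply Lemma~\ref{lem:orbit}, with $p=2$, to the set of first entries of the tuples in $\mathcal M$. Let $(a^1,\dots,a^N)\in\mathcal M$ have the selected point as its first entry, and put
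\[
u=\int_\T R_\zeta a^1\otimes\dots\otimes R_\zeta a^N\,d\zeta .
\]
Then $\|u\|=1$ and $\Lambda(u)=\|\Lambda\|$. An optimal representation would express $u$ as a countable convex combination of tensors $x^1\otimes\dots\otimes x^N$ with $(x^1,\dots,x^N)\in\mathcal M$. By \eqref{eq:euler}, applying the $N$-linear forms $x^1_j\,\Lambda(e_m,x^2,\dots,x^N)$ would then give a solution of \eqref{eq:cov}. Hence $u$ does not attain its norm.

For the symmetric tensor product, recall Banach's theorem \cite{Banach} that a symmetric multilinear form on a Hilbert space satisfies $\|\Lambda\|=\sup_{\|x\|\leq1}|\Lambda(x,\dots,x)|$. Together with weak continuity and multiplication by a unimodular scalar, it shows that $\mathcal M$ contains tuples of the form $(x,\dots,x)$. These form a weakly compact rotation-invariant set. Over $\mathbb C$, the coefficients of a symmetric representation can be taken positive. The preceding paragraph therefore applies with this set in place of $\mathcal M$.
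\end{proof}

\end{document}
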